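\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ui}{\mathcal{S}}
\newcommand{\Id}{\hookrightarrow}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\begin{document}
\title{\bf A Gaussian Proof of the Bennett--Carl Inequalities\\
for Sequence Spaces and Unitary Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the main results of Defant and Michels on mixing
operators: their interpolation theorem, the Bennett--Carl inequalities for
$\ell_u$ and for Schatten classes, and the extensions to symmetric Banach
sequence spaces and unitary ideals. No Kouba type formula, Grothendieck type
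factorization theorem or non-commutative Khintchine inequality is used. The
Schatten case comes from the unitary invariance of a Gaussian matrix and the
elementary bound $O(\sqrt n)$ for its norm. The constants are explicit.
\end{abstract}

Let $1\le u\le 2$ and $u\le v\le\infty$, and define $r$ and $s$ by
\begin{equation}\label{exp}
1/r=1/u-\max(1/v,1/2),\qquad 1/s=1/2-1/r .
\end{equation}
A theorem of Bennett \cite{Ben} and Carl \cite{Carl} says that
$\ell_u\Id\ell_v$ is $(r,2)$-summing, and by Carl and Defant \cite{CD} this
map is even $(s,2)$-mixing. Defant and Michels \cite{DM} recovered both facts
from an interpolation theorem for mixing norms, and found their counterpart
for Schatten classes:
\begin{equation}\label{goal}
\pi_{r,2}(\ui_u^n\Id\ui_v^n)\asymp\mu_{s,2}(\ui_u^n\Id\ui_v^n)\asymp n^{1/r}.
\end{equation}

The depth of their proof lies in a constant $d_\theta$ which appears when the
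spaces $\LL(\ell_2^m,E)$ are interpolated. For $\ell_u$ it is controlled by
results of Pisier \cite{Pi90} and Kouba \cite{Kou}. For $\ui_u$ one needs a
theorem of Junge \cite{Jun}, which rests on interpolation of Haagerup tensor
products of operator spaces. The later extensions \cite{DMM02,DMM06} also
work with abstract interpolation. One could instead start from the little
Grothendieck theorem for unitary ideals \cite{LP,LPX}, but this is again a
substantial result.

We show that none of these tools is needed. Regard an operator
$A:\ell_2^m\to\ui_u^n$ as a map into the Hilbert space $\ui_2^n$. Then
\eqref{goal} only requires a bound for the singular numbers of $A$, and such
a bound is obtained by applying $A^*$ to one Gaussian random matrix. The
closest earlier argument known to me is in \cite[section~6]{DMM02}. There the
commutative summing inequality for $v=2$ is likewise reduced to singular
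numbers, which are then estimated by Maurey's factorization theorem.

Both theorems of \cite{DM} and its corollaries~2, 4, 5 and~6 are proved below
at full strength. For the abstract interpolation theorem the gain is modest:
the underlying idea is that of \cite{DM}, but bilinear interpolation drops
out, and what remains is a three lines lemma in which $d_\theta$ does not
occur. The main gain is in the Bennett--Carl inequalities, which follow from
that lemma without any estimate for $d_\theta$. Moreover, the results on
symmetric spaces no longer need John's ellipsoid, Weyl numbers or Pisier's
extrapolation theorem for lattices.

\section{\sc Preliminaries}

All spaces are complex. We write $a_n\prec b_n$ if $a_n\le c\,b_n$ with $c$
independent of $n$, and $a_n\asymp b_n$ if also $b_n\prec a_n$. The symbol
$\norm{\cdot}_p$ denotes the norm of $\ell_p^n$ and of the Schatten class
$\ui_p^n$ of $n\times n$ matrices. Operators into or on the Hilbert space
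$\ui_2^n$ have Schatten norms of their own. To keep the two levels apart, we
write $\sigma_p(A)$ for the Schatten $p$-norm of an operator $A$ between
Hilbert spaces. Inner products are linear in the first variable.

A standard Gaussian vector $g$ in a finite-dimensional Hilbert space has, in
any orthonormal basis, independent coordinates $g_k$ with density
$\pi^{-1}e^{-|z|^2}$. Thus
$$\EE|g_k|=\sqrt\pi/2,\qquad \EE|g_k|^2=1,\qquad \EE e^{|g_k|^2/2}=2,$$
and $\EE\norm{Bg}^2=\sigma_2(B)^2$ for every operator $B$ into a Hilbert
space.

Call a function on the strip $0\le\re z\le1$ \emph{admissible} if it is
bounded, continuous, and holomorphic in the interior. For a
finite-dimensional couple $[F_0,F_1]$, the norm of $x$ in
$F_\theta=[F_0,F_1]_\theta$ is the infimum of
$\max_{k=0,1}\sup_{\re z=k}\norm{f(z)}_{F_k}$ over all admissible $f$ with
$f(\theta)=x$. Every admissible $f$ satisfies the three lines inequality
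\begin{equation}\label{three}
\norm{f(\theta)}_{F_\theta}\le
\sup_{\re z=0}\norm{f(z)}_{F_0}^{1-\theta}\cdot
\sup_{\re z=1}\norm{f(z)}_{F_1}^{\theta}.
\end{equation}
We use the interpolation property for linear maps and the following classical
isometric formulas (see \cite[4.1.2, 4.5.2, 5.1.1, 5.1.2]{BL}, and \cite{PT}
for Schatten classes):
\begin{equation}\label{formulas}
[F_0',F_1']_\theta=(F_\theta)',\qquad
[L_2(F_0),L_2(F_1)]_\theta=L_2(F_\theta),\qquad
[X_{p_0},X_{p_1}]_\theta=X_p .
\end{equation}
Here $1/p=(1-\theta)/p_0+\theta/p_1$, and $X_p$ is a finite-dimensional
scalar $L_p$-space or Schatten class.

For $T\in\LL(E,F)$ and $2\le r,s\le\infty$, the summing and mixing norms are
\begin{align*}
\pi_{r,2}(T)&=\sup\bigl\{\norm{(\norm{TAe_j})_{j=1}^m}_r \mid m\ge1,\
 \norm{A:\ell_2^m\to E}\le1\bigr\},\\
\mu_{s,2}(T)&=\sup\{\pi_2(ST)\mid \pi_s(S)\le1\},
\end{align*}
where $\pi_s$ is the $s$-summing norm. For a linear map $A:\C^m\to F$ put
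$$N_s(A;F):=\sup_Y\Bigl(\sum_{j=1}^m\norm{Y(Ae_j)}_{L_s}^2\Bigr)^{1/2},$$
where $Y$ runs through the random variables on finite probability spaces with
values in the unit ball of $F'$. The usual discrete description of the mixing
norm (\cite{Mau}, \cite[32.4]{DF}), a consequence of Pietsch's domination
theorem, then reads
\begin{equation}\label{discrete}
\mu_{s,2}(T)=\sup\{N_s(TA;F)\mid m\ge1,\ \norm{A:\ell_2^m\to E}\le1\}.
\end{equation}
Directly from the definition,
\begin{equation}\label{ends}
N_2(A;F)=\norm{A:\ell_2^m\to F},\qquad
N_\infty(A;F)=\Bigl(\sum_j\norm{Ae_j}^2\Bigr)^{1/2}.
\end{equation}
If $Y$ is a norming functional of $Ae_j$ with probability $p_j$, we see that
$N_s(A;F)^2\ge\sum_jp_j^{2/s}\norm{Ae_j}^2$. Taking the supremum over $(p_j)$
gives the familiar inequality
\begin{equation}\label{pimu}
\pi_{r,2}\le\mu_{s,2}\qquad\text{for }1/r+1/s=1/2 .
\end{equation}

\section{\sc Complex Interpolation of Mixing Norms}

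We begin with \cite[theorem~1]{DM}.

\begin{theo}\label{interpolation}
Let $[E_0,E_1]$ and $[F_0,F_1]$ be finite-dimensional couples,
$2\le s_0,s_1\le\infty$, $0\le\theta\le1$ and
$1/s_\theta=(1-\theta)/s_0+\theta/s_1$. Then every linear map $T$ satisfies
$$\mu_{s_\theta,2}(T:E_\theta\to F_\theta)\le d_\theta\cdot
\mu_{s_0,2}(T:E_0\to F_0)^{1-\theta}\cdot\mu_{s_1,2}(T:E_1\to F_1)^\theta,$$
where
$d_\theta:=\sup_m\norm{\LL(\ell_2^m,E_\theta)\Id
[\LL(\ell_2^m,E_0),\LL(\ell_2^m,E_1)]_\theta}$.
\end{theo}

It follows from a statement which involves the range spaces alone.

\begin{lemma}\label{lines}
With the same notation, let $z\mapsto A(z)$ be an admissible family of linear
maps on $\C^m$ such that $N_{s_k}(A(z);F_k)\le C_k$ for $\re z=k$, $k=0,1$.
Then
$$N_{s_\theta}(A(\theta);F_\theta)\le C_0^{1-\theta}C_1^\theta .$$
\end{lemma}

\begin{proof}
We may assume $0<\theta<1$. Fix $\varepsilon>0$ and a random variable $Y$ as
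in the definition of $N_{s_\theta}(\,\cdot\,;F_\theta)$. By the duality
formula in \eqref{formulas}, applied to each of its finitely many values,
$Y=Y_\theta$ for an admissible family $Y_z$ with
$\norm{Y_z}_{F_k'}\le1+\varepsilon$ on $\re z=k$. On that line the admissible
function $f(z):=(Y_z(A(z)e_j))_j$ has norm at most $(1+\varepsilon)C_k$ in
$\ell_2^m(L_{s_k})$. By \eqref{three} and \eqref{formulas}, $f(\theta)$ has
norm at most $(1+\varepsilon)C_0^{1-\theta}C_1^\theta$ in
$\ell_2^m(L_{s_\theta})$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{interpolation}]
A contraction $\ell_2^m\to E_\theta$ is the value at $\theta$ of an
admissible family with $\norm{A(z):\ell_2^m\to E_k}\le d_\theta+\varepsilon$
on $\re z=k$. Apply lemma~\ref{lines} to $TA(z)$ and use \eqref{discrete}.
\end{proof}

From now on only the lemma is used. Let $X_p$ stand either for $\ell_p^n$ or
for $\ui_p^n$, and let $u,v,r,s$ be as in \eqref{exp}. If $u=2$, then
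$r=\infty$, $s=2$, and the summing and mixing norms of $X_u\Id X_v$ both
equal its operator norm~$1$. So suppose $u<2$, and define $q$ and $t$ by
$$1/q=1-1/u,\qquad 1/t=1/u-1/2=1/2-1/q .$$
For $A:\ell_2^m\to X_u$, the symbols $A^*$ and $\sigma_t(A)$ always refer to
$A$ as a map into the Hilbert space $X_2$.

\begin{cor}\label{reduction}
If $\sigma_t(A)\le c$ for all $m$ and all contractions $A:\ell_2^m\to X_u$,
then
$$\mu_{s,2}(X_u\Id X_v)\le c^{\,t/r}.$$
\end{cor}

\begin{proof}
We first check the known mixing form of Mitiagin's inequality
(cf.\ \cite[10.3]{DJT}):
$$N_q(A;X_2)\le\sigma_t(A).$$
By homogeneity let $\sigma_t(A)=1$. Define $A(z)$ by replacing each nonzero
singular number $\lambda$ in a singular value decomposition of $A$ by
$\lambda^{tz/2}$. This map has operator norm $1$ on $\re z=0$ and
Hilbert--Schmidt norm $1$ on $\re z=1$, and $A(2/t)=A$. So the inequality
follows from \eqref{ends} and lemma~\ref{lines}.

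Since $\norm{\cdot}_v\le\norm{\cdot}_2$ for $v\ge2$, we may assume $v\le2$.
Then $\theta:=t/r\in[0,1]$ satisfies $1/v=(1-\theta)/u+\theta/2$ and
$1/s=(1-\theta)/2+\theta/q$. For a contraction $A:\ell_2^m\to X_u$, the lemma
applied to the constant family gives
$$N_s(A;X_v)\le N_2(A;X_u)^{1-\theta}N_q(A;X_2)^\theta\le c^\theta .$$
Now use \eqref{discrete}.
\end{proof}

Two observations will be used to verify the hypothesis. Let
$A:\ell_2^m\to X_u$ be a nonzero contraction. By H\"older's inequality,
\begin{equation}\label{adjoint}
\norm{A^*y}_2\le\norm{y}_q\qquad(y\in X_2).
\end{equation}
Moreover, there is an operator $M$ on $X_2$ with
\begin{equation}\label{test}
\sigma_q(M)=1\qquad\text{and}\qquad\sigma_2(A^*M)=\sigma_t(A).
\end{equation}
Indeed, since $1+t/q=t/2$, one can take
$M=\sigma_t(A)^{-t/q}(AA^*)^{t/(2q)}$, read as the identity if $q=\infty$.

\section{\sc Bennett--Carl Inequalities for Sequence Spaces}

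The next result is \cite[corollary~2]{DM} with an absolute constant. Its
proof uses signs of Gaussian variables, a device going back to Grothendieck
(see \cite{Pi12}).

\begin{theo}\label{sequence}
For $u,v,r,s$ as in \eqref{exp} and all $n$,
$$\pi_{r,2}(\ell_u^n\Id\ell_v^n)\le\mu_{s,2}(\ell_u^n\Id\ell_v^n)
\le2/\sqrt\pi .$$
\end{theo}

\begin{proof}
Let $u<2$, and let $A$ and $M$ be as in \eqref{test}. By \eqref{pimu} and
corollary~\ref{reduction} it suffices to show $\sigma_t(A)\le2/\sqrt\pi$.
Write $M^*e_i=\alpha_i\xi_i$ with $\alpha_i\ge0$ and $\norm{\xi_i}_2=1$. The
$\alpha_i^2$ are the diagonal entries of $MM^*$, so Jensen's inequality gives
$\norm{\alpha}_q\le\sigma_q(M)=1$. With a standard Gaussian vector $g$ in
$\ell_2^n$ put
$$Z:=\Bigl(\alpha_i\,\frac{\langle g,\xi_i\rangle}{|\langle g,\xi_i\rangle|}
\Bigr)_{i=1}^n,\qquad\text{so that}\quad\norm{Z}_q\le1 .$$
The component of $g$ orthogonal to $\xi_i$ is centered and independent of
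$Z_i$. Hence
$\EE(\overline{g_k}Z_i)=\frac{\sqrt\pi}2\alpha_i\langle e_k,\xi_i\rangle$,
that is, $\EE(\overline{g_k}Z)=\frac{\sqrt\pi}2Me_k$. Bessel's inequality for
the orthonormal system $(g_k)$ and \eqref{adjoint} now give
\[
\frac\pi4\,\sigma_2(A^*M)^2=\sum_k\norm{\EE(\overline{g_k}\,A^*Z)}_2^2
\le\EE\norm{A^*Z}_2^2\le1 .\qedhere
\]
\end{proof}

Let $E$ be a symmetric Banach sequence space, so that the unit vectors form a
$1$-symmetric basis. Write $E_n$ for the span of the first $n$ of them, and
$\varphi(n):=\norm{\sum_1^ne_i}_E$. For the convexity and concavity constants
$\mathbf{M^{(u)}}$ and $\mathbf{M_{(2)}}$ see \cite[1.d]{LT}. The following
contains theorem~2 and corollary~4 of \cite{DM}.

\begin{theo}\label{symmetric}
Let $E$ be $2$-concave and $u$-convex, $1\le u\le2$. If $2\le r,s\le\infty$,
$1/r\ge1/u-1/2$ and $1/s=1/2-1/r$, then
$$\pi_{r,2}(E_n\Id\ell_2^n)\asymp\mu_{s,2}(E_n\Id\ell_2^n)\asymp
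n^{1/r+1/2}/\varphi(n).$$
For $1/r=1/u-1/2$ these sequences are bounded if and only if $E=\ell_u$ with
equivalent norms.
\end{theo}

\begin{proof}
A $u$-convex lattice is $p$-convex for $1\le p\le u$ \cite[1.d.5]{LT}, so we
may assume $1/r=1/u-1/2$. We use a standard averaging argument (compare
\cite[corollary~5.4]{DMa}). The cyclic shifts $x^1,\dots,x^n$ of $x\in E_n$
all have norm $\norm{x}_E$, and
$(\sum_k|x^k|^p)^{1/p}=\norm{x}_p\sum_1^ne_i$ for every $p$. Inserting them
into the definitions of $u$-convexity and $2$-concavity yields
\begin{equation}\label{shifts}
\norm{x}_u\le\mathbf{M^{(u)}}(E)\,\frac{n^{1/u}}{\varphi(n)}\,\norm{x}_E,
\qquad
\norm{x}_E\le\mathbf{M_{(2)}}(E)\,\frac{\varphi(n)}{n^{1/2}}\,\norm{x}_2 .
\end{equation}
The first inequality and theorem~\ref{sequence} give
$\mu_{s,2}(E_n\Id\ell_2^n)\prec n^{1/u}/\varphi(n)$. Taking for $A$ the
identity in the definition of $\pi_{r,2}$, the second gives
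$$\pi_{r,2}(E_n\Id\ell_2^n)\ge\frac{n^{1/r}}{\norm{\ell_2^n\Id E_n}}
\succ\frac{n^{1/r+1/2}}{\varphi(n)} .$$
Together with \eqref{pimu} this proves the asymptotic formula.

If $n^{1/u}/\varphi(n)$ is bounded, then $\norm{x}_u\le C\norm{x}_E$ for all
finitely supported $x$ by \eqref{shifts}. The $u$-convexity, applied to the
vectors $x_ie_i$, gives $\norm{x}_E\le\mathbf{M^{(u)}}(E)\varphi(1)\norm{x}_u$.
Hence $E=\ell_u$. Conversely, $E=\ell_u$ implies $\varphi(n)\asymp n^{1/u}$.
\end{proof}

\section{\sc Bennett--Carl Inequalities for Schatten Classes and Unitary Ideals}

For matrices the Gaussian vector can be used as it is, without taking signs.
We obtain \eqref{goal}, which is \cite[corollary~5]{DM}, in the following
form.

\begin{theo}\label{schatten}
For $u,v,r,s$ as in \eqref{exp} and all $n$,
$$n^{1/r}\le\pi_{r,2}(\ui_u^n\Id\ui_v^n)\le\mu_{s,2}(\ui_u^n\Id\ui_v^n)
\le(81n)^{1/r}.$$
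\end{theo}

Let $g$ be a standard Gaussian vector in $\ui_2^n$, that is, a matrix with
independent standard Gaussian entries. We need the classical estimate
\begin{equation}\label{gauss}
\EE\norm{g}_\infty^2\le81n ,
\end{equation}
and recall its usual proof. The unit sphere of $\C^n$ has a $1/4$-net with at
most $9^{2n}$ points. Let $W$ be the maximum of $|\langle g\xi,\eta\rangle|$
over $\xi,\eta$ in this net. Then $\norm{g}_\infty\le2W$, and
$\EE e^{W^2/2}\le2\cdot9^{4n}$ because each $\langle g\xi,\eta\rangle$ is
standard Gaussian. Jensen's inequality gives
$\EE\norm{g}_\infty^2\le8\log(2\cdot9^{4n})\le81n$.

\begin{proof}[Proof of theorem~\ref{schatten}]
Let $u<2$. Consider the linear map $M\mapsto Mg$, defined on all operators
$M$ on the Hilbert space $\ui_2^n$. It satisfies
$$(\EE\norm{Mg}_2^2)^{1/2}=\sigma_2(M),\qquad
(\EE\norm{Mg}_\infty^2)^{1/2}\le(81n)^{1/2}\,\sigma_\infty(M).$$
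Indeed, for unitary $M$ the second estimate is \eqref{gauss}, since $Mg$ and
$g$ have the same distribution. It then holds in general, because every
contraction on $\ui_2^n$ is a convex combination of unitaries. Interpolation
with $\theta=2/t$, for which $(1-\theta)/2=1/q$, gives by \eqref{formulas}
$$(\EE\norm{Mg}_q^2)^{1/2}\le(81n)^{1/t}\,\sigma_q(M).$$
Now let $A:\ell_2^m\to\ui_u^n$ be a nonzero contraction, and choose $M$ as in
\eqref{test}. By \eqref{adjoint},
\begin{equation}\label{key}
\sigma_t(A)=(\EE\norm{A^*Mg}_2^2)^{1/2}\le(\EE\norm{Mg}_q^2)^{1/2}
\le(81n)^{1/t}.
\end{equation}
Corollary~\ref{reduction} yields the upper estimate, and the middle one is
\eqref{pimu}. For the lower one, use in the definition of $\pi_{r,2}$ the map
which places a vector of $\ell_2^n$ in the first column of a matrix. It is an
isometry into every $\ui_p^n$.
\end{proof}

\begin{rem}
For the summing norm even lemma~\ref{lines} can be skipped. Let $u<v\le2$ and
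$\theta=t/r$. For a contraction $A:\ell_2^m\to X_u$, H\"older's inequality
gives $\norm{Ae_j}_v\le\norm{Ae_j}_2^\theta$. Hence, by Jensen's inequality,
$\sum_j\norm{Ae_j}_v^r\le\sum_j\langle A^*Ae_j,e_j\rangle^{t/2}
\le\sigma_t(A)^t$.
\end{rem}

Let $\ui_E^n$ be the space of $n\times n$ matrices, normed by the $E$-norm of
the singular numbers. We arrive at \cite[corollary~6]{DM}.

\begin{cor}
For $E$, $r$ and $s$ as in theorem~\ref{symmetric},
$$\pi_{r,2}(\ui_E^n\Id\ui_2^n)\asymp\mu_{s,2}(\ui_E^n\Id\ui_2^n)\asymp
n^{2/r+1/2}/\varphi(n).$$
\end{cor}

\begin{proof}
Again assume $1/r=1/u-1/2$. Applied to singular numbers, \eqref{shifts} shows
that $\norm{\ui_E^n\Id\ui_u^n}\prec n^{1/u}/\varphi(n)$ and
$\norm{\ui_2^n\Id\ui_E^n}\prec\varphi(n)/n^{1/2}$. Test $\pi_{r,2}$ on the
$n^2$ matrix units, and then use \eqref{pimu} and theorem~\ref{schatten}:
\[
n^{2/r}\cdot\frac{n^{1/2}}{\varphi(n)}\prec\pi_{r,2}(\ui_E^n\Id\ui_2^n)
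\le\mu_{s,2}(\ui_E^n\Id\ui_2^n)\prec\frac{n^{1/u}}{\varphi(n)}\cdot n^{1/r}.
\qedhere
\]
\end{proof}

\section{\sc An Application to Weyl Numbers}

The Weyl number $x_k(\ui_u^n\Id\ui_2^n)$ is the supremum of the $k$-th
singular numbers of all contractions $A:\ell_2^m\to\ui_u^n$. Each of these is
at most $k^{-1/t}\sigma_t(A)$. So for $1\le u<2$ and $1\le k\le n^2$,
\eqref{key} gives
$$x_k(\ui_u^n\Id\ui_2^n)\le(81n/k)^{1/u-1/2}.$$
This is the estimate which \cite[section~5]{DM} uses to disprove a conjecture
of Carl and Defant on approximation numbers. Here it comes with an absolute
constant and without K\"onig's inequality.

\end{document}
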